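\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Iset}{\mathcal{I}}
\newcommand{\Nset}{\mathcal{N}}
\newcommand{\Zset}{\mathcal{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Fading Broadcast Channels with Receiver State Information:\\ Capacity to Within One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When only the receivers know the channel state, the capacity region of the
fading Gaussian broadcast channel is unknown. Tse and Yates determined it to
within $6.386$ bits/s/Hz per user, and later work reduced this gap to about
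$1.8$. We prove a gap of $0.8$ bits/s/Hz for two users and $0.99$ bits/s/Hz
for any number $K$ of users, for all fading distributions. We also show that
the losses of all $K$ users together can be held to $2\log_2K+0.6$ bits/s/Hz,
so the average loss vanishes as $K$ grows. The outer bound is a maximization
over one monotone function. That function then specifies how the Gray-coded
digits of a dithered Gaussian input are divided among the users in a Marton
code. The sharper converse is necessary: for $K\ge7$, there are channels on
which no scheme is within $0.99$ bits/s/Hz of the Tse--Yates outer bound.
\end{abstract}

\section{Introduction}
A single-antenna Gaussian broadcast channel (BC) with fixed gains is degraded,
and its capacity region is classical \cite{Bergmans}. The region is also known
under fading if the transmitter tracks the gains \cite{LG}. When channel state
information (CSI) is available only at the receivers, the users generally
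cannot be ordered, and the problem is open. Bounds and special cases appear in
\cite{TS,JV,Farsani,Lin}. Even when the fading BC is degraded, Gaussian
superposition codes need not be optimal \cite{AZ}.

Tse and Yates \cite{TY} gave the first approximation valid for all fading
distributions. Guided by a layered erasure model, they assigned the digits of a
binary expansion to two users and came within $6.386$ bits/s/Hz per user of an
outer bound. The outer bound was extended to $K$ users in \cite{YT}. The best
gap known to us is about $1.8$ bits/s/Hz, obtained by Yates and Lei \cite{YL}
with soft decision decoding.\footnote{The results of \cite{YT,YL} are quoted
from memory, and no proof here depends on them. A figure of $1.44$ bits/s/Hz is
attributed in \cite{ESV} to early work of Yates et al., although \cite{TY}
claims only $6.386$. Our gaps are below that figure as well.}

In this paper we give an explicit outer bound for $K$ users and prove three
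statements about it (Theorem~\ref{thm:gap}). Each holds for every choice of
fading distributions, with rates counted per complex symbol.
\begin{itemize}
\item For two users, the outer bound is achievable to within $0.8$ bits/s/Hz
per user.
\item For every $K$, it is achievable to within $0.99$ bits/s/Hz per user. No
constant below one bit can hold for all $K$ with the outer bound of
\cite{TY,YT}.
\item The losses can instead be distributed so that their \emph{sum} is at most
$2\log_2K+0.6$ bits/s/Hz. A per-user gap alone gives a sum that is linear in
$K$.
\end{itemize}

From \cite{TY} we take channel enhancement, the use of the I-MMSE relation
\cite{GSV}, and the idea of assigning signal layers to users. The converse adds
the single crossing property of the minimum mean square error (MMSE)
\cite{GWSV}. The closest earlier converse is the two-user bound of Jafarian and
Vishwanath \cite{JV}, who impose the same constraint in the form of Costa's
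entropy power inequality. Gray labels are familiar from bit-interleaved coded
modulation \cite{CTB}. Our entropy estimates use the dithered quantization
identity of \cite{ZF} and a bound in the style of \cite{OW}.

The main new step is a rule that turns any MMSE curve allowed by the converse
into an assignment of layers. Under this rule, the most heavily weighted user
can be made to lose very little, however often the layers change hands. A scale
parameter then trades the loss of that one user against the losses of all the
others.

\section{Background and Definitions}
Receiver $i\in\{1,\dots,K\}$, $K\ge2$, observes
$\sqrt{S_i}e^{j\phi_i}\tilde X+\tilde Z_i$. The input has unit average power,
the noise is $\mathcal{CN}(0,1)$, and the state $(S_i,\phi_i)$ is iid over time
and known to receiver $i$ but not to the transmitter. Removing the phase and
scaling by $\sqrt2$ gives
\begin{equation}
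\Y_i=\sqrt{S_i}\,\X+\Z_i\in\mathbb R^2,\qquad
\Z_i\sim N(0,I_2),\qquad \E\|\X\|^2\le2 .
\end{equation}
We write $O_i=(\Y_i,S_i)$ for the full output. It is convenient to describe the
fading by $G_i=1+S_i$ and $\Fb_i(y)=P[G_i\ge y]$, $y\ge1$. The single-user
capacities
\[
C_i=\E\ln G_i=\int_1^\infty \Fb_i(y)\frac{dy}{y}
\]
are assumed finite.

Let $\C$ be the capacity region for independent private messages. It is compact
and convex, and it is determined by
\[
R^*(\omega)=\max_{R\in\C}\sum_i\omega_iR_i
\]
for positive weights $\omega_i$. Given the weights, we relabel the users so
that $\omega_1\ge\dots\ge\omega_K>0$, breaking ties by the original index. We
call user 1 the \emph{favored} user.

Achievability rests on the following corner point of Marton's inner bound; see
\cite{Marton} and \cite[Ch.~8]{EK}.

\begin{theorem}[Marton]\label{thm:marton}
Let $(U_1,\dots,U_K,\X)$ be independent of the states and noises, with
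$\E\|\X\|^2\le2$ and $U_2,\dots,U_K$ finite valued. Then $\C$ contains the
vector with entries
\[
R_i=\big[I(U_i;O_i)-I(U_i;U_1,\dots,U_{i-1})\big]^+ .
\]
\end{theorem}

The usual statement has $U_1$ finite valued and all brackets positive. The form
above follows by quantizing $U_1$ and deleting the users whose brackets are not
positive. Neither operation increases a subtracted term.

Information is measured in nats unless bits are specified. We write $H_b$ for
the binary entropy function, $\varphi$ for the $N(0,1)$ density, and $Q$ for
its tail probability. One constant is evaluated by quadrature:
\begin{equation}\label{eq:c}
c=\int_{-\infty}^\infty H_b(Q(u))\,du=1.80639\ldots
\end{equation}
We also fix
\begin{equation}\label{eq:constants}
\alpha=0.532>\frac{c}{2\sqrt6\ln2},\qquad \rho=0.712,\qquad
\gamma=\frac{\pi e}{6},\qquad \kappa(x)=\min(1,\alpha\sqrt x).
\end{equation}
The lemmas are proved in the appendix.

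\section{Gray-Coded Signal Layers}\label{sec:layers}
\subsection{Signal Model}
Consider one real dimension with input $X\sim N(0,1)$. Fix a scale
$\theta\in(0,1]$ and an integer $n_0$. Let $\xi$ be uniform on $[0,1)$. Layer
$n\in\mathbb Z$ has \emph{position} and \emph{cell width}
\[
z_n=4^{n+\xi},\qquad d_n=\sqrt{6/(\theta z_n)} ,
\]
so that $d_n=d_{n-1}/2$. Given $\xi$, let the dither $D$ be uniform on
$[0,d_{n_0})$. The pair $(\xi,D)$ is independent of $X$ and of the channel. It
serves as a time sharing variable known to all terminals. Define the cell
indices and Gray bits
\begin{equation}
L_n=\Big\lfloor\frac{X+D}{d_n}\Big\rfloor\quad(n\ge n_0),\qquad
B_n=\sgn\cos\frac{\pi(X+D)}{2d_n}\quad(n>n_0).
\end{equation}
The bit $B_n$ changes at the midpoints of the level $n-1$ cells. Hence
$(L_{n-1},B_n)$ and $L_n$ determine each other almost surely. Given $(\xi,D)$,
the index $L_{n_0}$ and all the bits together determine $X$.

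\subsection{Layer Equivocations}
In state $G=y$, a receiver sees $Y^{(y)}=\sqrt{y-1}\,X+Z$ with $Z\sim N(0,1)$.
For fixed $\xi$, let $H_y$ denote entropy with additional conditioning on
$(Y^{(y)},D)$. In particular, $H_1$ involves no observation of $X$.

\begin{lemma}\label{lem:layer}
Let $y\ge1$ and $x_n=\theta z_n/y$.
\begin{itemize}
\item[(a)] For $n>n_0$, $H_y(B_n)\le\kappa(x_n)\ln2$.
\item[(b)] For $n>n_0$,
$H_y(B_n\mid L_{n-1},B_{n+1},B_{n+2},\dots)\ge\rho\,\kappa(x_n)\ln2$.
\item[(c)] For $n\ge n_0$, $2H_y(L_n)=\eta(2x_n)$, where $\eta$ is a fixed
function with
\[
\ln(1+\gamma q)\le\eta(q)\le
\min\big\{\ln\gamma+\ln(1+q),\ c\sqrt{q/3}\big\}.
\]
\end{itemize}
\end{lemma}

By (a) and (b), knowing all other layers removes only a small part of the
uncertainty in a Gray bit. This is why a receiver will not need to decode the
layers of other users.

Averaging over $\xi$ turns sums over layers into integrals. For $f\ge0$,
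\begin{equation}\label{eq:average}
(\ln4)\,\E_\xi\sum_{n\in\mathbb Z} f(z_n)=\int_0^\infty f(z)\frac{dz}{z}.
\end{equation}
We will also cut the layers at a point $a\ge4^{n_0+1}$. Let $k=k(a)$ be the
largest index with $z_k\le a$. Then $k\ge n_0$ and $2z_k=ae^{\zeta}$, where
$\zeta$ is uniform on $(-\ln2,\ln2]$. Thus
\begin{equation}\label{eq:cut}
2\,\E_\xi H_y(L_k)=\Gamma(\theta a/y),\qquad
\Gamma(p):=\E\,\eta(pe^\zeta).
\end{equation}
The function $\zeta\mapsto\ln(1+pe^\zeta)$ has second derivative in $[0,1/4]$.
Also $\E\zeta=0$, $\E\zeta^2/8=(\ln2)^2/24<0.0201$, and
$\E e^{\zeta/2}=1/(\sqrt2\ln2)$. Lemma~\ref{lem:layer}(c) therefore gives
\begin{equation}\label{eq:Gamma}
\ln(1+\gamma p)\le\Gamma(p)\le
\min\big\{\ln\gamma+\ln(1+p)+0.0201,\ 2\alpha\sqrt p\big\}.
\end{equation}

\section{Fading Gaussian BC}
\subsection{Fading Gaussian BC: Outer Bound}
\begin{definition}
A \emph{profile} is a nondecreasing function $w:[1,\infty)\to[0,\infty]$.
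\end{definition}

The quantity $1/(y+w(y))$ will be a conditional MMSE at SNR $y-1$. The converse
in \cite{TY} uses $w\ge0$. The single crossing property adds that $w$ is
nondecreasing.

\begin{lemma}\label{lem:compare}
Let $a$ and $b$ be fading receivers of finite capacity, and let
$\omega_a\ge\omega_b>0$. Let $(W,\X^N)$ be independent of the states and
noises, with $\E\|\X^N\|^2\le2N$. Then there is a profile $w$ such that
\[
\omega_bI(\X^N;O_b^N|W)-\omega_aI(\X^N;O_a^N|W)
\le N\int_1^\infty\frac{\omega_b\Fb_b(y)-\omega_a\Fb_a(y)}{y+w(y)}\,dy .
\]
\end{lemma}

Consider a code of length $N$ with messages $M_1,\dots,M_K$, and write
$M^i=(M_1,\dots,M_i)$. For each $i\ge2$, introduce an enhanced receiver with
output $\tilde O_i$ and complementary distribution function
\[
\tilde F_i(y)=\frac1{\omega_i}\max_{j\ge i}\omega_j\Fb_j(y).
\]
Because the weights decrease, this is a valid fading law of finite capacity.
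Since $\tilde F_i\ge\Fb_i$, the gains can be coupled so that
$\tilde S_i\ge S_i$, and $O_i$ is then a degraded version of $\tilde O_i$.

Put $J_i=\omega_iI(\X^N;\tilde O_i^N|M^{i-1})$ for $2\le i\le K$, and
$J_{K+1}=0$. We have $\omega_{i+1}\tilde F_{i+1}\le\omega_i\tilde F_i$, so
Lemma~\ref{lem:compare} gives
$J_{i+1}\le\omega_iI(\X^N;\tilde O_i^N|M^i)$. Consequently
\[
J_i=\omega_iI(M_i;\tilde O_i^N|M^{i-1})+\omega_iI(\X^N;\tilde O_i^N|M^i)
\ge\omega_iI(M_i;O_i^N|M^{i-1})+J_{i+1}.
\]
We sum over $i\ge2$ and apply Fano's inequality. For a reliable sequence of
codes,
\begin{align*}
N\sum_i\omega_iR_i-o(N)&\le\omega_1I(M_1;O_1^N)+J_2\\
&=\omega_1I(\X^N;O_1^N)+
\big[\omega_2I(\X^N;\tilde O_2^N|M_1)-\omega_1I(\X^N;O_1^N|M_1)\big].
\end{align*}
The first term is at most $N\omega_1C_1$, and Lemma~\ref{lem:compare} bounds
the bracket. This proves the outer bound.

\begin{theorem}\label{thm:outer}
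Let $\beta_\omega(y)=\max_{i\ge2}\omega_i\Fb_i(y)-\omega_1\Fb_1(y)$ and
\begin{equation}\label{eq:outer}
\Rb(\omega)=\omega_1C_1+\sup_{w}\int_1^\infty\frac{\beta_\omega(y)}{y+w(y)}\,dy,
\end{equation}
where the supremum is over profiles. Then $\C$ is contained in
\[
\overline\C=\Big\{R\ge0:\ \sum_i\omega_iR_i\le\Rb(\omega)
\text{ for all positive weights }\omega\Big\}.
\]
\end{theorem}

Bounding the integrand in \eqref{eq:outer} by $\beta_\omega(y)^+/y$ recovers
the Tse--Yates bound:
\begin{equation}\label{eq:TY}
\Rb(\omega)\le\Rb_{\rm TY}(\omega):=
\int_1^\infty\max_i\omega_i\Fb_i(y)\,\frac{dy}{y}.
\end{equation}

\subsection{Fading Gaussian BC: Achievability}
It suffices to take the supremum in \eqref{eq:outer} over \emph{step profiles}.
These take finitely many values in $(0,\infty)$ on an interval $[1,y_{\max})$,
where $1<y_{\max}<\infty$, and equal $\infty$ from $y_{\max}$ on. Indeed, given
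$w$ and an integer $m\ge2$, use $\min\{m,w(\lfloor my\rfloor/m)\}+1/m$ for
$y<m$ and $\infty$ for $y\ge m$. These profiles converge to $w$ almost
everywhere, and $|\beta_\omega(y)|/y$ is integrable.

Fix a step profile $w$, and set $w(y)=w(1)$ for $0<y<1$. Partition $(0,\infty)$
into sets $\Iset_2,\dots,\Iset_K$ as follows. Each $y\ge1$ goes to the first
$i\ge2$ that maximizes $\omega_i\Fb_i(y)$, and $(0,1)$ goes to $\Iset_2$.
Define the tails
\[
T_i(y)=\int_{\Iset_i\cap(y,\infty)}\frac{du}{u+w(u)},\qquad
T(y)=\sum_{i\ge2}T_i(y).
\]
By Fubini's theorem, the expression maximized in \eqref{eq:outer}, including
the term $\omega_1C_1$, equals $\sum_i\omega_ir_i$ with the \emph{target rates}
\begin{equation}\label{eq:target}
r_1=C_1-T(1)+\E\,T(G_1),\qquad r_i=T_i(1)-\E\,T_i(G_i)\quad(i\ge2).
\end{equation}

We now assign the layers. Choose $n_0$ with $4^{n_0+1}\le w(1)$. Let
$\lambda\ge w(1)$ be a floor, to be selected in Section~\ref{sec:floor}, and
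put $w_\lambda=\max(w,\lambda)$. The assignment is governed by the map
\begin{equation}\label{eq:map}
z(y)=y+w_\lambda(y),\qquad 0<y<y_{\max}.
\end{equation}
Since $w_\lambda$ is a nondecreasing step function, this map is strictly
increasing and preserves length. This is where the scheme uses the monotonicity
supplied by the converse. For $i\ge2$, let
\[
\Zset_i=z\big(\Iset_i\cap(0,y_{\max})\big),\qquad
\Nset_i=\{n:z_n\in\Zset_i\},
\]
and let $\Zset$ and $\Nset$ be the respective unions. The set $\Zset$ is a
finite union of bounded intervals in $(\lambda,\infty)$. Hence $\Nset$ is
finite and its elements exceed $n_0$. User $i\ge2$ receives the layers in
$\Nset_i$, and the favored user receives everything else:
\[
U_i=(B_n)_{n\in\Nset_i},\qquad
U_1=\big(L_{n_0},(B_n)_{n>n_0,\ n\notin\Nset}\big).
\]

Write $B_\Nset=(B_n)_{n\in\Nset}$, and for $i\ge2$ define
\[
\Phi(y)=2\E_\xi H_y(B_\Nset|U_1),\quad
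\Phi_i(y)=2\E_\xi H_y(U_i),\quad
g_i=2\E_\xi H_1(U_i|U_1,\dots,U_{i-1}).
\]
The chain rule, and the fact that $(U_1,B_\Nset)$ determines $X$, give
\begin{equation}\label{eq:chain}
\sum_{i\ge2}g_i=\Phi(1),\qquad
2I(X;Y^{(y)}|U_1,\xi,D)=\Phi(1)-\Phi(y).
\end{equation}
For each value of $(\xi,D)$, use independent copies of this construction on the
two real dimensions and apply Theorem~\ref{thm:marton}. Dropping the positive
parts and averaging over $(\xi,D)$ yields
$R^*(\omega)\ge\sum_i\omega_i\hat R_i$, where
\begin{equation}\label{eq:rates}
\hat R_1=C_1-\Phi(1)+\E\,\Phi(G_1),\qquad
\hat R_i=g_i-\E\,\Phi_i(G_i)\quad(i\ge2).
\end{equation}

The rates \eqref{eq:rates} have the same form as the targets \eqref{eq:target},
with equivocations in place of tails. The next two lemmas compare them state by
state.

\begin{lemma}\label{lem:others}
For $i\ge2$ and $y\ge1$, $\Phi_i(y)\le T_i(y)+2\alpha\sqrt\theta$. For $i\ge3$,
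$g_i\le T_i(1)$.
\end{lemma}

For the favored user, define $\epsilon(\theta)=[\ln(\gamma\theta)]^+$ and
\begin{equation}\label{eq:delta}
\delta(\theta)=\max\Big\{
\max_{0\le v\le3/2}\big[1.09\sqrt\theta\,v-\ln(1+v^2)\big]-\ln(\gamma\theta),\ \
\ln\frac{9+4/\theta}{13}+0.07\Big\}.
\end{equation}
Note that $\delta(\theta)>0$.

\begin{lemma}\label{lem:favored}
For all $y\ge1$,
\begin{itemize}
\item[(a)] $\displaystyle\Phi(y)\ge
\int_y^\infty\frac{du}{u+w_\lambda(u)}-\delta(\theta)$,
\item[(b)] $\displaystyle\Phi(1)-\Phi(y)\le
\ln\frac{y+\lambda}{1+\lambda}+\delta(\theta)+\epsilon(\theta)$.
\end{itemize}
\end{lemma}

\subsection{Balancing the Most Significant Layers}\label{sec:floor}
One discrepancy remains, namely $\tau=\Phi(1)-T(1)$. It is a transfer of rate
from the favored user to the others, and it is costly when $\omega_1$ is large.
The floor $\lambda$ controls it. We claim that for some $\lambda\ge w(1)$,
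\begin{equation}\label{eq:claim}
\tau\le\epsilon(\theta)\qquad\text{and}\qquad
\Phi(y)\ge T(y)-\delta(\theta)\quad\text{for all }y\ge1 .
\end{equation}
If $\tau\le\epsilon(\theta)$ at $\lambda=w(1)$, then $w_\lambda=w$ and
Lemma~\ref{lem:favored}(a) gives the claim.

Otherwise we increase $\lambda$. The bits $B_n$ do not depend on $\lambda$;
only the sets $\Nset_i$ do. The endpoints of the intervals forming $\Zset$ move
continuously with $\lambda$. By \eqref{eq:average}, a small change in $\lambda$
therefore changes $\Nset$ only for a set of $\xi$ of small probability. Since
$|\Nset|$ is locally bounded, $\Phi(1)$ is continuous in $\lambda$. Moreover,
\[
\Phi(1)\le(\ln4)\,\E_\xi|\Nset|=\int_\Zset\frac{dz}z\le\frac{y_{\max}}\lambda ,
\]
so $\tau\to-T(1)<0$ as $\lambda\to\infty$. Thus some $\lambda$ gives
$\tau=\epsilon(\theta)$. Fix that $\lambda$, and let $y\ge1$.
\begin{itemize}
\item If $w(y)\ge\lambda$, then $w_\lambda=w$ on $[y,\infty)$, and
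Lemma~\ref{lem:favored}(a) gives \eqref{eq:claim}.
\item If $w(y)<\lambda$, then $T(1)-T(y)\ge\ln\frac{y+\lambda}{1+\lambda}$.
Lemma~\ref{lem:favored}(b) now gives
$\Phi(y)\ge T(y)+\tau-\epsilon(\theta)-\delta(\theta)=T(y)-\delta(\theta)$.
\end{itemize}
This proves the claim.

From \eqref{eq:target}, \eqref{eq:rates}, \eqref{eq:claim} and
Lemma~\ref{lem:others},
\[
\hat R_1-r_1\ge-\tau-\delta(\theta),\qquad
\hat R_i-r_i\ge g_i-T_i(1)-2\alpha\sqrt\theta\quad(i\ge2).
\]
The differences $g_i-T_i(1)$ sum to $\tau$ by \eqref{eq:chain}. Those with
$i\ge3$ are nonpositive and have weights $\omega_i\le\omega_2$. Hence
$\sum_{i\ge2}\omega_i(g_i-T_i(1))\ge\omega_2\tau$. We add the weighted
inequalities, use $\tau\le\epsilon(\theta)$, and take the supremum over step
profiles. The result is the following inner bound.

\begin{theorem}\label{thm:inner}
For all fading distributions, all weights $\omega_1\ge\dots\ge\omega_K>0$ and
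all $\theta\in(0,1]$,
\begin{equation}\label{eq:inner}
\Rb(\omega)-R^*(\omega)\le\omega_1\delta(\theta)
+(\omega_1-\omega_2)\epsilon(\theta)
+2\alpha\sqrt\theta\sum_{i\ge2}\omega_i .
\end{equation}
\end{theorem}

\subsection{Example: AWGN Channels}\label{sec:example}
Channels without fading already show that the bound \eqref{eq:TY} cannot
support a universal gap below one bit. Take $S_i=s^i$ and $\omega_i=2^{-i}$,
and let $s\to\infty$. Then
$\Rb_{\rm TY}(\omega)=\sum_{i=1}^K2^{-i}\ln s+o(1)$. By \cite{Bergmans}, the
boundary points of $\C$ are
\[
R_i=\ln\frac{1+P_{i-1}s^i}{1+P_is^i},\qquad 1=P_0\ge P_1\ge\dots\ge P_K=0 .
\]
Collecting the terms that contain each $P_i$ gives
\[
\sum_i\omega_iR_i=\frac12\ln(1+s)+
\sum_{i=1}^{K-1}2^{-i-1}\ln\frac{1+P_is^{i+1}}{(1+P_is^i)^2}.
\]
Since $(1+su)/(1+u)^2\le1+s/4$ for $u\ge0$,
\[
\Rb_{\rm TY}(\omega)-R^*(\omega)\ge(1-2^{1-K})\ln2-o(1).
\]
Now divide by $\sum_i\omega_i=1-2^{-K}$. The worst-case gap per user between
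the Tse--Yates bound and the capacity region itself is at least $1-1/(2^K-1)$
bits. For $K\ge7$ this exceeds $0.99$.

\section{Fading Gaussian BC: Constant Gap Results}
We evaluate \eqref{eq:inner} at three scales, using $\ln\gamma=0.35297\ldots$.
For $0<b<1$, the function $f_b(v)=bv-\ln(1+v^2)$ is increasing at $v=0$ and has
a single local maximum, at $v_b=(1-\sqrt{1-b^2})/b$. Its maximum on $[0,3/2]$
is therefore attained at $v_b$ or at $3/2$.

\emph{Two users.} Take $\theta=0.8$, so that $1.09\sqrt\theta<0.975$. For
$b=0.975$, we have $v_b=0.7977\ldots$, $f_b(v_b)<0.2854$ and $f_b(3/2)<0.2839$.
Also $\epsilon(\theta)=\ln(\gamma\theta)=0.12982\ldots$, and the second entry
in \eqref{eq:delta} is below $0.145$. Hence
$\delta(\theta)+\epsilon(\theta)\le0.2854$ and
$2\alpha\sqrt\theta-\epsilon(\theta)\le0.8219$. Since $\omega_1\ge\omega_2$,
\begin{equation}\label{eq:gap2}
\Rb(\omega)-R^*(\omega)\le0.2854\,\omega_1+0.8219\,\omega_2
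\le0.5537(\omega_1+\omega_2)<(0.8\ln2)(\omega_1+\omega_2).
\end{equation}

\emph{Any number of users.} Take $\theta=0.41$, so that $\epsilon(\theta)=0$
and $1.09\sqrt\theta<0.7$. For $b=0.7$, we have $v_b=0.4083\ldots$,
$f_b(v_b)<0.132$ and $f_b(3/2)<0$. Also $-\ln(\gamma\theta)<0.539$, and the
second entry in \eqref{eq:delta} is below $0.44$. Hence $\delta(\theta)<0.671$,
while $2\alpha\sqrt\theta<0.682$. Thus
\begin{equation}\label{eq:gapK}
\Rb(\omega)-R^*(\omega)\le0.682\sum_i\omega_i<(0.99\ln2)\sum_i\omega_i .
\end{equation}

\emph{Total loss.} For $K\ge3$, take $\theta=4/K^2\le4/9$, so that again
$\epsilon(\theta)=0$. On $[0,3/2]$ we have $\ln(1+v^2)\ge v^2/2$. The inner
maximum in \eqref{eq:delta} is thus at most $1.09^2\theta/2<0.6\,\theta$. The
second entry is at most $\ln\frac8{13\theta}+0.07<-\ln(\gamma\theta)$.
Therefore
\[
\delta(\theta)+2\alpha\sqrt\theta\,(K-1)
\le2\ln K-\ln(4\gamma)+\frac{2.4}{K^2}+2.128\Big(1-\frac1K\Big)
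<2\ln K+0.39 ,
\]
and so
\begin{equation}\label{eq:gapsum}
\Rb(\omega)-R^*(\omega)\le(2\ln K+0.6\ln2)\max_i\omega_i .
\end{equation}
For $K=2$, \eqref{eq:gapsum} follows from \eqref{eq:gap2}.

It remains to pass from weighted sums to rate vectors. The closed convex set
$\C^-=\C-\mathbb R_+^K$ consists of the vectors $R'$ with
$\sum_i\omega_iR_i'\le R^*(\omega)$ for all positive $\omega$. Let
$R\in\overline\C$, and let $\Delta$ be the constant in \eqref{eq:gap2} or
\eqref{eq:gapK}. Then $(R_i-\Delta)_i\in\C^-$, and so the positive part of this
vector lies in $\C$. For the total loss, let $\Sigma$ be the constant in
\eqref{eq:gapsum}. Adding the simplex
$\{(\Delta_i)_i\ge0:\sum_i\Delta_i\le\Sigma\}$ to $\C^-$ increases its support
function by $\Sigma\max_i\omega_i$, so the enlarged set contains $\overline\C$.
We have proved the main result.

\begin{theorem}\label{thm:gap}
Consider any $K$-user fading Gaussian BC with receiver CSI and finite
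single-user capacities. Let $\overline\C\supseteq\C$ be the outer bound of
Theorem~\ref{thm:outer}, and measure rates in bits/s/Hz. For every
$R\in\overline\C$:
\begin{itemize}
\item[(a)] if $K=2$, then $\big((R_1-0.8)^+,(R_2-0.8)^+\big)\in\C$;
\item[(b)] for every $K$,
$\big((R_1-0.99)^+,\dots,(R_K-0.99)^+\big)\in\C$;
\item[(c)] for every $K$, there are $\Delta_i\ge0$ with
$\sum_i\Delta_i\le2\log_2K+0.6$ such that
$\big((R_1-\Delta_1)^+,\dots,(R_K-\Delta_K)^+\big)\in\C$.
\end{itemize}
\end{theorem}

\section{Conclusion}
The capacity region of the fading Gaussian BC with receiver CSI is now known to
less than one bit/s/Hz per user, whatever the fading distributions and the
number of users. The same monotone profile that sharpens the converse also
tells the transmitter how to assign its layers. The exact region remains open,
and we do not claim that our constants are the best possible. The scheme has no
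layers that are decoded by several receivers, and the converse applies
monotonicity only between the favored user and the rest. Either could be the
source of a further reduction.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Let $\hat X=\E[X|Y^{(y)}]$. The error $\nu=X-\hat X$ is $N(0,1/y)$ and
independent of $(Y^{(y)},D)$. Given $(Y^{(y)},D)$, the variable $X+D$ is
therefore $N(\hat X+D,1/y)$. Note that $yd_n^2=6/x_n$.

We first bound the uncertainty caused by cell boundaries. Consider a grid
$b_0+d\,\mathbb Z$ with $d_{n_0}/d$ an integer. Because $D$ is uniform modulo
$d$, summing over the grid points $b$ gives
\begin{equation}\label{eq:grid}
\sum_bH_y\big(\mathbf 1[X+D\ge b]\big)
=\E\sum_bH_b\Big(Q\big(\sqrt y\,(b-\hat X-D)\big)\Big)=\frac{c}{d\sqrt y}.
\end{equation}
By subadditivity, this bounds the entropy of any function of these indicators.

(a) The bit $B_n$ is a function of the indicators on $d_n+2d_n\mathbb Z$. Thus
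$H_y(B_n)\le c\sqrt{x_n}/(2\sqrt6)\le\alpha\sqrt{x_n}\ln2$. Also
$H_y(B_n)\le\ln2$.

(b) Let $A$ be the offset of $X+D$ from the midpoint $\mu$ of its level $n-1$
cell. Because of the dither, $A$ is uniform on $[-d_n,d_n)$ and independent of
$(X,Y^{(y)})$. Given $L_{n-1}$, the bit $B_n$ is equivalent to $\sgn A$. For
$m>n$, the midpoint $\mu$ is a multiple of $2d_m$. Since the cosine is even,
$B_m$ is then a function of $(L_{n-1},|A|)$.

Given $(Y^{(y)},D,L_{n-1})$, the law of $A$ is a Gaussian of variance $1/y$,
centered at $\hat X+D-\mu=A-\nu$ and truncated to $[-d_n,d_n)$. This is also
the law of $A$ given $A-\nu$ alone. The entropy in (b) is thus at least
$H(\sgn A\mid |A|,A-\nu)$. An antipodal input of SNR $u^2$ conveys at most
$\min\{\ln2,\frac12\ln(1+u^2)\}$. The entropy is therefore at least
\[
\frac{\ln2}{r}\int_0^r\psi(u)\,du,\qquad
\psi(u)=\Big[1-\tfrac12\log_2(1+u^2)\Big]^+,\qquad r=\sqrt{6/x_n}.
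\]
Put $r_0=\sqrt6\,\alpha=1.3031\ldots<\sqrt3$, so that
$\kappa(x_n)=\min(1,r_0/r)$. As $\psi$ is nonnegative and nonincreasing, its
average over $[0,r]$ is at least $\min(1,r_0/r)$ times its average over
$[0,r_0]$. The latter is
\[
1-\frac1{\ln2}\Big(\frac12\ln(1+r_0^2)-1+\frac{\arctan r_0}{r_0}\Big)
=0.7123\ldots>\rho .
\]

(c) Now let $A$ be the offset within the level $n$ cell. It is uniform on
$[-d_n/2,d_n/2)$ and independent of $\nu$. The posterior probability of the
cell that actually occurs is $d_nf(A-\nu)$, where $f$ is the density of
$A-\nu$. Hence, as in \cite{ZF},
\[
H_y(L_n)=h(A-\nu)-\ln d_n .
\]
This depends only on $q=12/(yd_n^2)=2x_n$. The entropy power inequality and the
Gaussian maximum entropy bound give
\[
d_n^2+\frac{2\pi e}{y}\le e^{2h(A-\nu)}\le
2\pi e\Big(\frac{d_n^2}{12}+\frac1y\Big).
\]
These are the two logarithmic bounds. Finally, \eqref{eq:grid} for the grid
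$d_n\mathbb Z$ gives $\eta(q)\le2c/(d_n\sqrt y)=c\sqrt{q/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Only marginal laws appear in the statement, so we may give the two receivers
independent states and noises. Let $W_t$ consist of $W$, the outputs of $b$
before time $t$, and the outputs of $a$ after time $t$. Replacing the outputs
of $a$ by those of $b$, one time index after another, gives
\[
I(\X^N;O_b^N|W)-I(\X^N;O_a^N|W)
=\sum_t\big[I(\X_t;O_{b,t}|W_t)-I(\X_t;O_{a,t}|W_t)\big].
\]
Since $W_t$ and $O_{a,t}$ are independent given $\X_t$,
\[
I(\X^N;O_a^N|W)=\sum_tI(\X_t;O_{a,t}|W,O_{a,t+1},\dots,O_{a,N})
\ge\sum_tI(\X_t;O_{a,t}|W_t).
\]
Multiply the first relation by $\omega_b$ and subtract $\omega_a-\omega_b$
times the second. The left side of the lemma is then at most
\begin{equation}\label{eq:single}
N\big[\omega_bI(\X;O_b|V)-\omega_aI(\X;O_a|V)\big],
\end{equation}
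where $t$ is uniform on $\{1,\dots,N\}$, $\X=\X_t$ and $V=(t,W_t)$.

Let $m(s)=\frac12\E\|\X-\E[\X|\sqrt s\,\X+\Z,V]\|^2$, so that $m(0)\le1$. The
I-MMSE relation \cite{GSV} states that
\[
I(\X;\sqrt s\,\X+\Z|V)=\int_0^sm(u)\,du .
\]
An observation at SNR $s+s'$ is equivalent to two independent observations at
SNRs $s$ and $s'$. Form the conditional mean from $V$ and the first of these,
and estimate its error linearly from the second. This shows that
$m(s+s')\le m(s)/(1+s'm(s))$, that is, $1/m(s+s')\ge1/m(s)+s'$; compare
\cite{GWSV}. Hence $w(y)=1/m(y-1)-y$ is a profile. Averaging over the state
gives
\[
I(\X;O_a|V)=\int_1^\infty\frac{\Fb_a(y)}{y+w(y)}\,dy ,
\]
and likewise for $b$. Substitution in \eqref{eq:single} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:others}]
We apply subadditivity, Lemma~\ref{lem:layer}(a) and \eqref{eq:average}, and
then change variables by \eqref{eq:map}:
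\[
\Phi_i(y)\le\int_{\Zset_i}\kappa(\theta z/y)\frac{dz}z
=\int_{\Iset_i\cap(0,y_{\max})}\kappa\big(\theta z(u)/y\big)\frac{du}{z(u)} .
\]
For $u>y$, use $\kappa\le1$ and $z(u)\ge u+w(u)$. This part is at most
$T_i(y)$. For $u\le y$, use $\kappa(x)\le\alpha\sqrt x$ and $z(u)\ge u$. This
part is at most $\int_0^y\alpha\sqrt{\theta/(yu)}\,du=2\alpha\sqrt\theta$.

For $i\ge3$, we have $\Iset_i\subseteq[1,\infty)$, and so
$g_i\le(\ln4)\E_\xi|\Nset_i|=\int_{\Zset_i}dz/z\le T_i(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:favored}]
Both parts use the inequality
\begin{equation}\label{eq:key}
\Gamma(\theta v^2)+0.0485\,\kappa(\theta v^2)
\le\delta(\theta)+\ln(\gamma\theta)+\ln(1+v^2),\qquad v>0 .
\end{equation}
For $v\le3/2$, this follows from $\Gamma(p)\le2\alpha\sqrt p$ and
$2.0485\,\alpha<1.09$. For $v\ge3/2$, it follows from the logarithmic upper
bound in \eqref{eq:Gamma}, together with $\kappa\le1$ and
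$(1/\theta+v^2)/(1+v^2)\le(9+4/\theta)/13$.

(a) If $y\ge y_{\max}$, the integral vanishes and there is nothing to prove.
Otherwise put $a=w_\lambda(y)$, $p=\theta a/y$ and $k=k(a)$. Fix $\xi$, and let
\[
V_j=\big(L_{n_0},(B_n)_{n_0<n\le j,\ n\notin\Nset}\big)
\]
be the part of $U_1$ up to level $j$. We compare $V_j$ with $L_k$ one bit at a
time, as in the linear bounds for submodular functions of \cite{NWF}.

The index $L_k$ is equivalent to $V_k$ together with the bits $B_n$ with
$n\in\Nset$ and $n\le k$. By the chain rule and Lemma~\ref{lem:layer}(b),
\[
H_y(V_k)\le H_y(L_k)-\ln2\sum_{n\in\Nset,\ n\le k}\rho\,\kappa(x_n).
\]
By Lemma~\ref{lem:layer}(a), for $j\ge k$,
\[
H_y(V_j)\le H_y(V_k)+\ln2\sum_{n\notin\Nset,\ k<n\le j}\kappa(x_n).
\]
By Lemma~\ref{lem:layer}(c),
\[
2H_y(L_j)\ge\ln(2\gamma x_j)=\ln(2\gamma x_k)+(j-k)\ln4 .
\]
For large $j$, we have $H_y(B_\Nset|V_j)=H_y(L_j)-H_y(V_j)$. The three bounds
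combine to give
\begin{align*}
2H_y(B_\Nset|V_j)\ge{}&\ln(2\gamma x_k)-\eta(2x_k)\\
&+\ln4\,\Big[\sum_{n\in\Nset,\ n\le k}\rho\,\kappa(x_n)
+\sum_{n\in\Nset,\ n>k}1
+\sum_{n\notin\Nset,\ k<n\le j}\big(1-\kappa(x_n)\big)\Big].
\end{align*}
The terms of the last sum are nonnegative, and we keep only those with
$z_n\le a+y$. Since $B_\Nset$ is finite valued, the left side tends to
$2H_y(B_\Nset|U_1)$ as $j\to\infty$, by martingale convergence.

Next we average over $\xi$, using \eqref{eq:average}, \eqref{eq:cut} and
$\E_\xi\ln(2x_k)=\ln p$. With $\mathcal A=\Zset\cap(0,a]$ and
$\mathcal B=(a,a+y]\setminus\Zset$, the result is
\begin{equation}\label{eq:Phi}
\Phi(y)\ge\ln(\gamma p)-\Gamma(p)+\ln\frac{a+y}a
+\int_{\Zset\cap(a+y,\infty)}\frac{dz}z-\Lambda ,
\end{equation}
where
\[
\Lambda=\int_{\mathcal B}\kappa(\theta z/y)\frac{dz}z
-\rho\int_{\mathcal A}\kappa(\theta z/y)\frac{dz}z .
\]

We now use the properties of the map \eqref{eq:map}. Since $a+y=z(y)$, the
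integral in \eqref{eq:Phi} equals $\int_y^\infty du/(u+w_\lambda(u))$.
Furthermore, $\Zset\cap(0,a+y]$ is the image of $(0,y]$. It has length $y$, as
does the interval $(a,a+y]$. Hence $\mathcal A$ and $\mathcal B$ have
\emph{equal length}, say $ta$ with $0\le t\le1$.

The ratio $\kappa(x)/\sqrt x$ is nonincreasing. Thus $\kappa(\theta z/y)/z$ is
at most $\kappa(p)/\sqrt{az}$ on $\mathcal B$, and at least
$\kappa(p)/\sqrt{az}$ on $\mathcal A$. As $1/\sqrt z$ decreases, the worst case
has both sets adjacent to $a$:
\begin{align*}
\Lambda&\le\kappa(p)\Big[\int_a^{a+ta}\frac{dz}{\sqrt{az}}
-\rho\int_{a-ta}^a\frac{dz}{\sqrt{az}}\Big]
=2\kappa(p)\big[\sqrt{1+t}+\rho\sqrt{1-t}-1-\rho\big]\\
&\le2\kappa(p)\big[\sqrt{2(1+\rho^2)}-1-\rho\big]\le0.0485\,\kappa(p).
\end{align*}
The second line uses the Cauchy--Schwarz inequality. Finally, put $v^2=a/y$.
Then $p=\theta v^2$ and
$\ln(\gamma p)+\ln\frac{a+y}a=\ln(\gamma\theta)+\ln(1+v^2)$. Part (a) follows
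from \eqref{eq:key} and \eqref{eq:Phi}.

(b) Let $k=k(\lambda)$. Since $\Zset\subset(\lambda,\infty)$, all layers up to
$k$ belong to the favored user, so $L_k$ is a function of $U_1$. Given
$(\xi,D)$, $U_1$ is in turn a function of $X$. By \eqref{eq:chain} and
\eqref{eq:cut},
\[
\Phi(1)-\Phi(y)\le2I(X;Y^{(y)}|L_k,\xi,D)
=\ln y-\Gamma(\theta\lambda)+\Gamma(\theta\lambda/y).
\]
Bound $\Gamma(\theta\lambda)$ from below by \eqref{eq:Gamma}, and
$\Gamma(\theta\lambda/y)$ from above by \eqref{eq:key} with $v^2=\lambda/y$.
This gives
\[
\Phi(1)-\Phi(y)\le\delta(\theta)+\ln\frac{y+\lambda}{1+\lambda}
+\ln\frac{\gamma\theta(1+\lambda)}{1+\gamma\theta\lambda}.
\]
The last fraction is at most $\max(1,\gamma\theta)=e^{\epsilon(\theta)}$.
\end{proof}

\paragraph{Evaluation of \eqref{eq:c}.}
Two integrations by parts give
\[
c=\int_{-\infty}^\infty\frac{\varphi(u)^2}{Q(u)(1-Q(u))}\,du .
\]
The integrand is even and smooth. At $u=0,1,\dots,5$ its values are $0.636620$,
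$0.438629$, $0.131115$, $0.014570$, $0.000566$ and $0.000008$. The trapezoidal
rule with step $1$ or step $1/2$ gives $1.8064$, and the two results differ by
less than $10^{-5}$. The proofs use only the inequality in
\eqref{eq:constants}, for which $c\le1.8065$ suffices.

\end{document}
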